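# Openness of the wild twistor property in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabbah's theorem on a disc says that a meromorphic Hermitian triple with polarized irregular nearby cycles is a polarized twistor $\mathcal D$-module near the singular point. We show that this fails in dimension two, even if the nearby cycles along all functions are used. For objects with a good formal structure at a normal crossing point, we give a necessary and sufficient condition valid in any dimension.

## Introduction

The main theorem of [Sa09] (Theorem 5.0.1) asserts that, in dimension one, the twistor property is open: if it holds at a possibly irregular singular point, it holds nearby. The regular case is treated in [Sa05, Chap. 5] and [Mo11a, §11.8], and a version for TERP structures is due to Hertling and Sevenheck [HS07].

In several variables, the analogue for variations of Hodge structure is due to Cattani, Kaplan and Schmid [CKS86, CK89]. For twistor structures, Mochizuki proved it for exact nilpotent orbits [Mo11b, §4], that is, without exponential factors or higher order terms. He also proved the opposite implication in general: the limit of a good wild harmonic bundle is a polarized mixed twistor structure [Mo07, Mo11a]. I have not found an openness theorem for general twistor objects in dimension greater than one, even with regular singularities.

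This article has two main results.

- **Theorem 4.0.1.** Take an object with a good formal structure at a normal crossing point, and let $N_1,\dots,N_m$ be its nilpotent residues. It comes from a polarized wild twistor $\mathcal D$-module near that point *if and only if* Sabbah's condition holds on *one* curve through the point and the monodromy filtration of $\sum a_jN_j$ is independent of the $a_j>0$. Ramification, Stokes phenomena and arbitrary exponents are allowed. Purity near the point also holds without the assumption, made in [Sa09], that the pairing is analytic in the twistor parameter.
- **Theorem 5.0.1.** The condition on the monodromy filtration cannot be replaced by tests on all curves and all nearby cycles at the point. So the literal extension of Sabbah's theorem is false in dimension two.

The new idea in the proof is that the locus where an object is pure and polarized is pseudoconvex (§2). It is then enough to work in regions where the $\log|t_j|$ are comparable. No norm estimate or $SL_2$-orbit theorem in several variables is needed to prove purity. Mochizuki's theory is used for the converse and for the passage to $\mathcal D$-modules.

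*Remark.* In [Sa09, §5.4], a Birkhoff factorization is conjugated by $\operatorname{diag}(e^{\varphi/z-z\bar\varphi})$. I do not see why the factors remain holomorphic when they have off-diagonal blocks, so that step is not used here, even in dimension one. Instead, the Stokes matrices are kept small after twisting by $e^{z\bar\varphi}$. This device goes back to Dubrovin [Du93], and is used in [HS07] and [Mo11a].

## 1. Preliminaries

### 1.1. Notation and basic definitions

Let $\Delta_0=\{|z|\le1\}$ and $S=\partial\Delta_0$. "Holomorphic on $\Delta_0$" means holomorphic near it. We write $A^\dagger$ for the conjugate transpose, and $A^*(z)=A(-z)^\dagger$ for $z\in S$. The letters $K$ and $\epsilon$ denote positive constants which may change.

Let $D$ be a hypersurface in a complex manifold $X$. A *Hermitian object* is a triple $\mathcal T=(\mathcal M,\mathcal M,C)$. Here $\mathcal M$ is a locally free $\mathcal O_{X\times\Delta_0}(*D)$-module with a flat $z$-connection $\nabla$, and $C$ is a flat Hermitian sesquilinear pairing of moderate growth.

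Concretely, take local bases $e$ near $z_0\in S$ and $e'$ near $-z_0$, with $\nabla e=eA$ and $\nabla e'=e'A'$. The Gram matrix $C_{ij}=C(e_j,\overline{e'_i})$ is continuous away from $D$, has moderate growth locally uniformly in $z$, and satisfies
$$dC=C\cdot A/z+(A'/z)^*\cdot C.\tag{1.1.1}$$
Base changes act by $C\mapsto g'^*Cg$, and exchanging $e$ and $e'$ changes $C$ to $C^*$. (A moderate distribution solving (1.1.1) has moderate growth: average its parallel transports over a ball whose radius is a high power of the distance to $D$.)

We call $\mathcal T$ *analytic* if $C$ is holomorphic in $z$ near $S$. This is the extra regularity required in assumption (1) of [Sa09, Th. 5.0.1].

### 1.2. Purity for a continuous pairing

Let $H^p$ be the Hardy spaces of the disc. A continuous matrix $C=C^*$ on $S$ is *pure* if it is everywhere invertible and
$$C=G^*hG,\qquad G^{\pm1}\in H^2,\quad h\text{ constant and Hermitian}.$$
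We say that $C$ is *polarized* if it is pure with $h>0$. Let $T_C$ be the Toeplitz operator with symbol $C$. The following is classical factorization theory [CG81].

**Lemma 1.2.1.** *An invertible $C=C^*$ is pure if and only if $T_C$ is invertible. The signature of $h$ depends only on $C$, and $G^{\pm1},h$ can be chosen to depend smoothly on $C$. If $C$ is analytic, $G^{\pm1}$ are holomorphic on $\Delta_0$.*

*Proof.* Recall that $H^1\cap\overline{H^1}$ consists of constants. The operator $T_C$ is Fredholm. Its index is zero, since its product with $v(z)\mapsto v(-z)$ is self-adjoint. If $C$ is pure and $T_Cv=0$, then $hGv=(G^{-1})^*Cv$ lies in $H^1\cap\overline{zH^1}$, so $v=0$.

Conversely, let $F=T_C^{-1}(1)$. Then $h=F^*CF$ lies in $\overline{H^1}$ and satisfies $h^*=h$. So it is constant, equal to $F(0)$. If $F(0)v=0$, then $Fv/z\in\ker T_C$, whence $v=0$. Thus $h$ is invertible, and $G=F^{-1}=h^{-1}(CF)^*$ lies in $H^2$. These formulas are smooth in $C$.

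For two factorizations, $G_1G_2^{-1}$ lies in $H^1\cap\overline{H^1}$, so the signature is well defined. If $C$ is analytic, the relations $G=h^{-1}F^*C$ and $F=C^{-1}G^*h$ show that the Taylor coefficients of $G$ and $F$ decay exponentially. ∎

So purity and polarization are open conditions for the uniform norm, and pass to orthogonal summands. For analytic $C$, "polarized" means polarized pure twistor of weight $0$ in the usual sense.

### 1.3. Nilpotent endomorphisms

Let $\mathcal H$ be a bundle on $\Delta_0$ with a continuous Hermitian pairing $c$. Let $N$ be a nilpotent endomorphism with $N/z$ self-adjoint. Its monodromy filtration, defined for generic $z$, extends to a filtration $\mathrm M(N)$ by subbundles, and $c(\mathrm M_k,\overline{\mathrm M_{k'}})=0$ for $k+k'<0$.

We say that $N$ *polarizes* $(\mathcal H,c)$ if, for each $k\ge0$, the map $N^k:\mathrm{gr}_k\to\mathrm{gr}_{-k}$ is an isomorphism on $\Delta_0$ and the pairing $c_k=c((N/z)^k\,\cdot,\bar\cdot)$ is polarized on the primitive part $\mathrm{Pgr}_k$.

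**Lemma 1.3.1.** *If $N$ polarizes $(\mathcal H,c)$, then $\mathrm{gr}\,c\cdot\exp(\mathrm{gr}\,N/z)$ is polarized on $\mathrm{gr}\,\mathcal H$.*

*Proof.* The summands $\bigoplus_{i=0}^kN^i\mathrm{Pgr}_k$ are mutually orthogonal. On such a summand the Gram matrix is $(Z^*HZ)\otimes c_k$. Here $Z=\operatorname{diag}(z^i)$, and $H_{ij}=1/(k-i-j)!$ for $i+j\le k$ and $0$ otherwise.

After multiplying row $i$ by $(k-i)!$, the leading minor of size $d$ of $H$ is a Vandermonde determinant, of sign $(-1)^{d(d-1)/2}$. Hence $H={}^tU\operatorname{diag}(d_j)U$, with $U$ real upper unitriangular and $(-1)^jd_j>0$. The matrix $G=Z^{-1}UZ$ is polynomial and unitriangular, and $Z^*HZ=G^*\operatorname{diag}((-1)^jd_j)G$. ∎

Now let $N_1,\dots,N_m$ be commuting endomorphisms of this kind, and put $N_a=\sum a_jN_j$. The following condition was discovered in Hodge theory by Cattani and Kaplan [CK82]:

**(W)** *$\mathrm M(N_a)$ is independent of $a\in\mathbb R_{>0}^m$.*

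**Lemma 1.3.2.** *Under (W), if one $N_a$ with $a\in\mathbb R^m_{>0}$ polarizes $(\mathcal H,c)$, then all do.*

*Proof.* Suppose that $N_{a^0}$ polarizes. The Lefschetz decomposition gives
$$(\mathrm{gr}_k,c_{k,a^0})\simeq\bigoplus_{j\ge0}(\mathrm{Pgr}_{k+2j},(-1)^jc_{k+2j,a^0}).$$
So $c_{k,a^0}=G^*hG$ is pure on $\mathrm{gr}_k$. Put $R_a=N_{a^0}^{-k}N_a^k$. Then $c_{k,a}=G^*h_aG$, where $h_a=hGR_aG^{-1}$.

Since $h_a\in H^1$ and $h_a^*=h_a$, this matrix is independent of $z$. By (W) it is invertible. Thus $N_a^k$ is an isomorphism on all of $\Delta_0$, and $c_{k,a}$ is pure with signature independent of $a$. By the Lefschetz decomposition for $N_a$ and decreasing induction on $k$, the primitive parts are pure, with rank and signature independent of $a$. ∎

## 2. Convexity of the polarized locus

From now on $X\subset\mathbb C^n$ is a small polydisc centered at $0$, and $D=\{t_1\cdots t_m=0\}$ with $m\ge1$. For a Hermitian object, let $\mathcal P\subset X\setminus D$ be the open set of points at which it is polarized.

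### 2.1. Pseudoconvexity

**Proposition 2.1.1.** *The set $\mathcal P$ is pseudoconvex, and the object defines a harmonic bundle on it.*

The second assertion is Simpson's [Si97] in the analytic case.

*Proof.* Take a small ball $\mathbb B\Subset X\setminus D$ meeting $\mathcal P$, and a basis of $\mathcal M$ on $\mathbb B\times\Delta_0$. Let $\Xi$ be a fundamental solution of $z\,d\Xi=-A\Xi$, holomorphic for $z\neq0$. Then $\Xi^*C\Xi$ is independent of $t$. In particular, $C$ is invertible on $\mathbb B\times S$ and is smooth as a map $\mathbb B\to C^0(S)$.

On $\mathcal P\cap\mathbb B$ write $C=G^*G$, with $G^{\pm1}$ smooth with values in $H^2$, and put $\Psi=G\Xi$. We have
$$\partial\Psi\,\Psi^{-1}\in z^{-1}H^1,\qquad\bar\partial\Psi\,\Psi^{-1}\in H^1,\qquad\partial\Psi\,\Psi^{-1}=-(\bar\partial\Psi\,\Psi^{-1})^*.$$
The last relation holds because $\Psi^*\Psi$ is independent of $t$. Hence $\partial\Psi\,\Psi^{-1}=-\varpi-\theta/z$, with $(1,0)$-forms $\varpi,\theta$ independent of $z$. With the unitary connection $\mathsf D=d+\varpi-\varpi^\dagger$, this reads
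$$\mathsf D'\Psi=-z^{-1}\theta\Psi,\qquad\mathsf D''\Psi=-z\theta^\dagger\Psi.$$
So $\mathsf D+\theta/z+z\theta^\dagger$ is flat. This is the harmonic bundle, and in particular $\mathsf D''\theta=0$.

Restrict to a complex line with coordinate $t$, and use the Hilbert–Schmidt norm in $L^2(S)$. Then
$$\partial_t\|\Psi\|^2=-2\langle z^{-1}\theta\Psi,\Psi\rangle,\qquad\partial_{\bar t}\partial_t\|\Psi\|^2=2\|\theta\Psi\|^2+2\|\theta^\dagger\Psi\|^2\ge0.$$
Thus $\|\Psi\|^2$ is plurisubharmonic.

Suppose that it stays bounded along a sequence of $\mathcal P$ tending to $t\in\mathbb B$. Then $G$ and $G^{-1}=C^{-1}G^*$ stay bounded in $H^2$. Weak limits $G_\infty,F_\infty$ of these satisfy $G_\infty F_\infty=1$ on the open disc, and $C(t)F_\infty=G_\infty^*$. Hence $t\in\mathcal P$.

So $\|\Psi\|^2$ tends to $+\infty$ along $\partial\mathcal P\cap\mathbb B$, and $\mathcal P\cap\mathbb B$ is pseudoconvex. Pseudoconvexity is a local property of the boundary [Hö90, §2.6]. We conclude by exhausting $X\setminus D$ with relatively compact pseudoconvex domains. ∎

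### 2.2. From cones to neighbourhoods

For $y\in\mathbb R^n$, put
$$\mathbb T(y)=\{t:\ |t_j|=e^{-y_j}\ (j\le m),\quad|t_j|\le e^{-y_j}\ (j>m)\}.$$
A *direction* is a vector $a\in\mathbb R^n_{>0}$ with $a_1=1$. A *cone around $a$* is the union of the $\mathbb T(sa')$, for $s\ge s_0$ and $a'$ in a small closed ball of directions centered at $a$. On it, $s=-\log|t_1|$.

**Corollary 2.2.1.** *If $\mathcal P$ contains a cone around each direction, it contains $X'\setminus D$ for some neighbourhood $X'$ of $0$.*

*Proof.* We argue as for Bochner's tube theorem. On the open set $\Omega=\{y:\mathbb T(y)\subset\mathcal P\}$, put
$$v(y)=\max_{t\in\mathbb T(y)}\bigl(-\log\operatorname{dist}(t,\mathbb C^n\setminus\mathcal P)\bigr).$$
The continuous function $v(\operatorname{Re}w)$ is a supremum of plurisubharmonic functions of $w\in\mathbb C^n$. So $v$ is locally convex. It also tends to $+\infty$ on $\partial\Omega$. For $y^0\in\Omega$, the set of $y$ with $[y^0,y]\subset\Omega$ is therefore open and closed in $\Omega$. Thus the components of $\Omega$ are convex.

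Each ray $\mathbb R_{>0}a$ ends in a component of $\Omega$. This component is locally constant in $a$, hence constant. Being open and convex, it contains $y^0+\mathbb R^n_{>0}$ for each of its points $y^0$. ∎

## 3. Local properties of good $\mathcal R$-modules

### 3.1. Admissible bases

An *exponent* is a pair $u=(b,\alpha)\in\mathbb R\times\mathbb C$, and $k\in\mathbb Z$ is identified with $(k,0)$. Put
$$u\star z=\alpha+bz-\bar\alpha z^2,\qquad\ell_z(u)=b-2\operatorname{Re}(\bar\alpha z).$$
The exponent $\beta$ of [Sa09] corresponds to $(\operatorname{Re}\beta,\frac i2\operatorname{Im}\beta)$. For an $m$-tuple $u$, we regard $\ell_z(u)$ as a vector of $\mathbb R^m\times0\subset\mathbb R^n$.

A finite set $\Phi\subset\mathcal O_{X,0}(*D)$ is *good* if any difference of distinct elements of $\Phi\cup\{0\}$ is $t^{-k}$ times a unit, with $k\in\mathbb N^m\setminus0$, and if the $k$ coming from pairs in $\Phi$ are totally ordered. Let $I$ be a finite set of pairs $\iota=(\varphi,u)$, with $\varphi\in\Phi$ and $u$ an $m$-tuple of exponents. We assume that $u-u'\notin\mathbb Z^m$ for distinct pairs with the same $\varphi$. Consider connection matrices of the form
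$$A=\bigoplus_{\iota\in I}\Bigl(d\varphi+\sum_{j\le m}\bigl(u_j\star z-N_j(z)\bigr)\frac{dt_j}{t_j}\Bigr)+\sum_{j\le n}B_j\frac{dt_j}{t_j},\tag{3.1.1}$$
where the $N_j$ are commuting nilpotent matrices on each block.

**Definition 3.1.2.** The module $\mathcal M$ is *unramifiedly good at $0$* if, for some such $I$ and each $z_0\in\Delta_0$, it has a formal basis $e^0\hat g\,\mathsf m$ in which $A$ has the form (3.1.1), and:

1. $e^0$ is a basis of $\mathcal M_{(0,z_0)}$, $\hat g$ is invertible over $\mathcal O_{\mathbb C,z_0}[[t]]$, and $\mathsf m$ is a diagonal matrix of Laurent monomials in $t_1,\dots,t_m$;
2. the $B_j$ are block diagonal with respect to $\varphi$;
3. each monomial $t^k$ occurring in $(B_j)_{\iota\iota'}$ satisfies $k+\ell_{z_0}(u-u')\in\mathbb R^n_{\ge0}\setminus0$.

It is *good at $0$* if this holds after a ramification $t_j\mapsto t_j^q$ ($j\le m$).

This is Mochizuki's good-KMS condition [Mo15, Chap. 5], written in a basis compatible with the parabolic filtrations and imposed only at the origin. In dimension one it follows from strict specializability with ramification and exponential twist [Sa09, §§4.5, 5.2]. In this section we assume that no ramification is needed.

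Fix a direction $a$ and a point $z_0$. The *order* of a block matrix $g$ is the minimum of $\langle a,k+\ell_{z_0}(u-u')\rangle$ over the monomials $t^k$ of its blocks $g_{\iota\iota'}$. A basis of $\mathcal M_{(0,z_0)}$ is *admissible* if its matrix has the form (3.1.1) with all $B_j$ of positive order. Truncating $\hat g$ in high degree gives such a basis. It differs from $e^0$ by a matrix whose pole order, like that of its inverse, is bounded independently of $a$.

A meromorphic germ is a finite sum of holomorphic multiples of monomials which occur in it. Hence positivity of the order is an open condition on $(a,z_0)$. Define the *normalized basis* by
$$f_\iota=e_\iota/\nu_\iota,\qquad\nu_\iota=\prod_{j\le m}|t_j|^{b_j-2\bar\alpha_jz}.$$
In normalized bases, a matrix of positive order becomes $O(|t_1|^\epsilon)$ on a cone around $a$, for $z$ near $z_0$.

**Lemma 3.1.3.** *The base change $g$ between two admissible bases has order $0$. Its part of order $0$ is an invertible matrix $\bigoplus_\iota g_\iota(z)$ which intertwines the $N_j$.*

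*Proof.* Let $o$ be the order of $g$. From $z\,dg=gA'-Ag$ we see that
$$\bigl[zt_j\partial_j+t_j\partial_j(\varphi-\varphi')+(u_j-u'_j)\star z\bigr]g_{\iota\iota'}-N_jg_{\iota\iota'}+g_{\iota\iota'}N'_j$$
has order $>o$. If $\varphi\ne\varphi'$, some $t_j\partial_j(\varphi-\varphi')$ is $t^{-k}$ times a unit with $k\ne0$. So $g_{\iota\iota'}$ has order $>o$.

If $\varphi=\varphi'$, the coefficient of a monomial $t^k$ of order $o$ is killed by the sum of the scalar $zk_j+(u_j-u'_j)\star z$ and a nilpotent operator. (Put $u_j=0$ and $N_j=0$ for $j>m$.) These scalars must vanish identically in $z$, so $\iota=\iota'$ and $k=0$. The same argument applies to $g^{-1}$. ∎

The $g_\iota$ define bundles $\mathcal H_\iota$ on $\Delta_0$, with endomorphisms $N_j$.

### 3.2. Asymptotic behaviour of the pairing

Put $L_j=-\log|t_j|^2$, $N_L=\sum_{j\le m}L_jN_j$ and $E_\varphi=e^{\varphi/z-z\bar\varphi}$. Note that $|E_\varphi|=1$ on $S$.

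**Proposition 3.2.1.** *There are continuous Hermitian pairings $c_\iota$ on $\mathcal H_\iota$, for which the $N_j/z$ are self-adjoint, with the following property. The Gram matrix of normalized admissible bases at $\pm z_0\in S$ is*
$$Y=\bigoplus_\iota E_\varphi\,c_\iota\exp(N_L/z)+O(|t_1|^\epsilon)$$
*on a cone around $a$, uniformly for $z\in S$ near $z_0$.*

*Proof.* By continuity we may assume that all $t_j\neq0$. We use the coordinates $w_j=\log t_j$, and shrink the cone finitely many times. Fix $\epsilon$ such that the normalized $B_j$ are $O(e^{-\epsilon s})$.

By moderate growth, $Y=O(e^{Ms})$ for some $M>0$. By (1.1.1), the block $y=Y_{\iota'\iota}$ satisfies
$$dy=\lambda y-\sum_j\bigl(y\,(N_j/z)\,dw_j+(N_j/z)^*y\,d\bar w_j\bigr)+O(e^{(M-\epsilon)s}),$$
where
$$\lambda=\frac{d\varphi}z-z\,d\bar\varphi'+\sum_{j\le m}\Bigl(2\operatorname{Re}\frac{(\alpha_j-\alpha'_j)\,dw_j}{z}+i(b_j-b'_j)\,d\arg t_j\Bigr).$$
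We improve the bound block by block.

*Case $\varphi\ne\varphi'$.* Choose a variable $t_j$ in which $\varphi-\varphi'$ has a pole. From a given point, move $w_j$ along a segment of small fixed length, in the direction making $d(\varphi-\varphi')/z$ positive. Along it, $\operatorname{Re}\lambda\ge K^{-1}|\varphi-\varphi'|\,|dw_j|$, and $|\varphi-\varphi'|$ grows exponentially in $s$. Integrating back from the end of the segment gives $y=O(e^{(M-\epsilon)s})$.

*Case $\varphi=\varphi'$, $u\ne u'$.* Divide $y$ by $E_\varphi$, and choose $j$ with $u_j-u'_j\notin\mathbb Z$. The period of $\lambda$ on the $j$-th circle lies outside $2\pi i\mathbb Z$, except for at most two values of $z$. For any other $z$, single-valuedness of $y$ gives $y=O(e^{(M-\epsilon)s})$, with a constant depending on $z$.

To make this uniform, restrict to a radial path $t_j=\xi_je^{-sa'_j}$, with $\xi\in\mathbb T(0)$. There the equation is
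$$\partial_sy=(\mu+\mathcal N)y+O(e^{(M-\epsilon)s}),$$
with $\mu$ real and $\mathcal N$ nilpotent, both bounded and independent of $s$. If $\mu\le M-\epsilon/2$, integrate from $s_0$. If $\mu>M-\epsilon/2$ and $z$ is not exceptional, the bound just obtained allows us to integrate from $+\infty$. In both cases $y=O(e^{(M-\epsilon/3)s})$ uniformly. By continuity, this also holds at the exceptional values of $z$.

*Case $\iota=\iota'$.* The same radial equation holds with $\mu=0$. So $y=O\bigl(s^K(1+e^{(M-\epsilon)s})\bigr)$.

We may therefore replace $M$ by $\max(M-\epsilon/3,\epsilon/6)$. After finitely many steps $M=\epsilon/6$, and the off-diagonal blocks are $O(e^{-\epsilon s/6})$. For a diagonal block, put
$$Z=E_\varphi^{-1}\exp\Bigl(\sum\bar w_j(N_j/z)^*\Bigr)\,y\,\exp\Bigl(\sum w_jN_j/z\Bigr).$$
Then $dZ=O(e^{-\epsilon s/2})$ as long as $\operatorname{Im}w$ is bounded. So $Z$ converges along radial paths, at a uniform exponential rate. Two such paths are at distance $O(s)$, so they give the same limit $c_\iota(z)$.

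Comparing $w_j$ with $w_j+2\pi i$ gives $(N_j/z)^*c_\iota=c_\iota N_j/z$, and the formula follows. By Lemma 3.1.3, the $c_\iota$ define Hermitian pairings on the $\mathcal H_\iota$. ∎

We call $(\mathcal H,c,N_1,\dots,N_m)=\bigoplus_\iota(\mathcal H_\iota,c_\iota,N_1,\dots,N_m)$ the *limit* of $\mathcal T$. Its construction uses finitely many bases, which remain admissible for nearby directions. So it is independent of $a$ up to isomorphism. In the ramified case, we fix a suitable ramification and take the limit of the pull-back.

### 3.3. Restriction to curves

If $n=1$, then $(\mathcal H_\iota,c_\iota,N)$ is the nearby cycle object $\psi_t^{\varphi,u}\mathcal T$. Indeed, for a truncation of high degree, $e_\iota$ lifts a basis of $\psi_t^{\varphi,u}\mathcal M$ [Sa09, §5.2]. After the exponential twist, its Gram matrix is
$$|t|^{2u\star z/z}\bigl(c_\iota e^{LN/z}+O(|t|^\epsilon)\bigr).$$
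The specialized pairing is the residue of its Mellin transform at $-1-u\star z/z$, which is $c_\iota$.

We say that a good object in dimension one has the *twistor property* if $N$ polarizes its limit. This is assumption (3) of [Sa09, Th. 5.0.1].

By a *curve* we mean a germ $\gamma:(\mathbb C,0)\to(X,0)$ whose image is not contained in $D$.

**Lemma 3.3.1.** *Let $a_j$ ($j\le m$) be the vanishing orders of the components of a curve $\gamma$. Then $\gamma^*\mathcal T$ is good. Under (W), it has the twistor property if and only if $N_a$ polarizes $(\mathcal H,c)$.*

*Proof.* The formal bases pull back to bases as in Definition 3.1.2, with exponents $\sum a_ju_j$ and nilpotent part $N_a$. One only has to merge, after multiplying by powers of the parameter, the blocks whose exponents become congruent modulo $\mathbb Z$.

By Proposition 3.2.1, the limit pairing is $\bigoplus p_\iota^*p_\iota\,c_\iota\exp(N_x/z)$. Here $x\in\mathbb R^m$ and the nowhere vanishing entire functions $p_\iota(z)$ come from the leading coefficients of $\gamma$. Under (W), $N_x$ acts as zero on $\mathrm{gr}\,\mathcal H$ in degree $0$, and the factors $p_\iota^*p_\iota$ do not affect polarization. ∎

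In particular, the twistor property is insensitive to ramification.

### 3.4. Sectorial bases

Fix a direction $a$. Let $t^0\to0$ along a sequence in $X\setminus D$ for which $\arg t^0_j$ converges for $j\le m$. For complex $s$, put
$$t(s)=(t^0_je^{-a_js})_j,\qquad q_\varphi=\partial_s\varphi(t(s)),\qquad q=\operatorname{diag}(q_\varphi).$$
If $\chi=\varphi-\psi$ is $t^{-k}$ times a unit and $\kappa=\langle a,k\rangle$, then
$$q_\varphi-q_\psi=\kappa\,\chi(t^0)\,e^{\kappa s}(1+o(1))\quad\text{uniformly for }\operatorname{Re}s\ge-1.\tag{3.4.1}$$
Let $\delta$ be the maximum of the $|\chi(t^0)|^{-1}$. It tends to $0$.

**Lemma 3.4.2.** *There are a half-strip $\Pi=\{\operatorname{Re}s\ge0,\ |\operatorname{Im}s|\le\eta_0\}$ and a finite cover of $\mathbb C^*$ by open sectors $\Sigma$ with the following property. Let $U$ be a disc, and let $R(s,z)$ be holomorphic for $\operatorname{Re}s\ge-1$ and $z\in U$, and bounded independently of $t^0$. For small $t^0$, there is a holomorphic base change $1+O(\delta)$ on $\Pi\times(U\cap\Sigma)$ which transforms $z\partial_s+q+R$ into $z\partial_s+q+R'$. The matrix $R'$ is uniformly bounded and block diagonal with respect to $\varphi$.*

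*Proof.* We use the classical method of progressive paths [Wa65]. Write the base change as $1+Q$ with $Q$ off-diagonal. Then $R'$ is the block diagonal part of $R(1+Q)$, and we must solve
$$z\partial_sQ+[q,Q]=(1+Q)R'-R(1+Q).$$

Fix $\zeta\in S$. For small $\eta>0$, consider the pointed half-strip
$$\mathcal S=\{|\operatorname{Im}s|\le\eta\min(1,1+\operatorname{Re}s)\}.$$
For $\chi=\varphi-\psi\neq0$, let $\vartheta=\lim\arg(\chi(t^0)/\zeta)$. From each $s\in\mathcal S$ draw the following path.

- If $\cos\vartheta>0$, take the segment to $-1$.
- If $\cos\vartheta<0$, take the horizontal ray to $+\infty$.
- If $\vartheta=\pi/2$ (resp. $-\pi/2$), go vertically to the upper (resp. lower) side of $\mathcal S$, and follow that side to $+\infty$.

Choose $\eta$ small, and then a thin sector $\Sigma$ around $\zeta$. By (3.4.1), along each path and for $z\in\Sigma$,
$$d\operatorname{Re}(\chi/z)\le-K^{-1}|d\chi|/|z|.$$
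In the third case this holds because, on the chosen side, $\kappa\operatorname{Im}s+\arg ds$ is small, has the sign of $\vartheta$, and is bounded away from $0$.

Integration along these paths defines
$$F\longmapsto-\frac1z\int e^{(\chi(t(s'))-\chi(t(s)))/z}F(s')\,ds'.$$
This is a right inverse of $z\partial_s+q_\varphi-q_\psi$ on bounded continuous functions on $\mathcal S$ which are holomorphic inside. Its norm is $O(\delta)$, uniformly in $z$. The contraction principle now gives $Q=O(\delta)$, holomorphic in $z$.

Finally, cover $S$ by finitely many such $\Sigma$, and take $\eta_0$ smaller than the corresponding $\eta$. ∎

We call the resulting bases *sectorial*. We may assume that all $\kappa\eta_0\le\pi/4$.

**Lemma 3.4.3.** *Let $y(s,z)$ solve a linear differential system on $\Pi$, and suppose that, where $y\ne0$,*
$$d\log|y|=-\operatorname{Re}\bigl((q_\varphi-q_\psi)\,ds/z\bigr)+O(|ds|/|z|),\qquad\varphi\ne\psi.$$
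*If $t^0$ is small and $\operatorname{Re}((\varphi-\psi)(t^0)/z)\le0$, then for all $x\ge0$,*
$$|y(0,z)|\le\exp\bigl((K-e^{\kappa x})/|z|\bigr)\max_\pm|y(x\pm i\eta_0,z)|,$$
*with $K$ independent of $x$ and $z$.*

*Proof.* If $\cos\vartheta\le0$, then $\cos(\vartheta\pm\kappa\eta_0)\le-\sin\kappa\eta_0$ for one of the signs. By (3.4.1), $\partial_x\log|y|\ge\kappa e^{\kappa x}/|z|$ on the corresponding side of $\Pi$. The segment from $0$ to $\pm i\eta_0$ contributes a factor $e^{K/|z|}$. ∎

The lemma applies to the $(\varphi,\psi)$-block of a transition matrix between sectorial bases. For $z\in S$, it also applies to the $(\varphi,\psi)$-block of a Gram matrix of such bases. If these matrices grow at most exponentially in $s$, letting $x\to\infty$ shows that
$$\text{for }\varphi\neq\psi,\text{ the }(\varphi,\psi)\text{-block vanishes unless }\operatorname{Re}\bigl((\varphi-\psi)(t^0)/z\bigr)>0.\tag{3.4.4}$$

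### 3.5. Gluing, and uniqueness of the meromorphic extension

**Lemma 3.5.1.** *Fix a finite cover of $\{|z|\le\rho\}$ by open discs $U$, and a finite cover of $\mathbb C^*$ by open sectors $\Sigma$. Suppose that a holomorphic bundle on $\{0<|z|<\rho\}$ has holomorphic bases on the sets $U\cap\Sigma$, whose transition matrices are within $\sigma$ of the identity. If $\sigma$ is small, there is a global holomorphic basis which differs from each of these by a matrix $V$ with*
$$|V^{\pm1}-1|\le K\sigma|z|^{-1/3}.$$
*The constants depend only on the covers and the rank.*

*Proof.* A partition of unity of the form $\chi_U(z)\chi_\Sigma(\arg z)$ gives a smooth basis $F$ with $\partial_{\bar z}F=F\mu$ and $|\mu|\le K\sigma/|z|$. By scaling, the Cauchy transform $\mathcal C$ on the disc is bounded from $|z|^{-4/3}L^\infty$ to $|z|^{-1/3}L^\infty$. So we can solve
$$V=1-\mathcal C(\mu V),\qquad V'=1+\mathcal C(V'\mu),$$
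with $V$ and $V'$ of the form $1+O(\sigma|z|^{-1/3})$.

Then $FV$ and $V'V$ are holomorphic. The product $V'V$ is $O(|z|^{-2/3})$, so it extends across $0$. By the maximum principle it is $1+O(\sigma)$. Hence $V$ is invertible and $V^{-1}=(V'V)^{-1}V'$ satisfies the estimate. ∎

**Proposition 3.5.2.** *Let $n=1$, and let $\mathcal M_1,\mathcal M_2$ be good. A flat morphism between them which is holomorphic on $\{t\ne0,\ |z|<\rho\}$ is meromorphic along $t=0$.*

*Proof.* We may ramify, and work near $z=0$. Multiply admissible bases at $z_0=0$ by $t^{-\lfloor\ell_0(u)\rfloor}$. We obtain a basis of $\mathcal Hom(\mathcal M_1,\mathcal M_2)$ in which the connection matrix is $\operatorname{diag}(d\varphi)$ plus a logarithmic term, for a new set of polar parts $\varphi$. Let $g$ be the given flat section.

Fix $\arg t^0$, take $t^0$ small, and let $g_\varphi$ be the components of $g$ in a sectorial basis. For fixed $s$ they are bounded as $z\to0$. Lemma 3.4.3, with $\psi=0$ and $x$ large, shows that $g_\varphi(0,z)e^{-r\varphi(t^0)/z}$ is bounded on $\Sigma$ for every $r>0$.

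Multiply the $\varphi$-part of each sectorial basis at $s=0$ by $e^{r\varphi(t^0)/z}$. By (3.4.4), the transition matrices remain $1+O(\delta)$, uniformly in $r$. In the global basis given by Lemma 3.5.1, the coordinates of $g$ are holomorphic and $O(|z|^{-1/3})$, so they extend across $0$. After decreasing $\rho$, the maximum principle gives
$$|g_\varphi(0,z)|\le K|z|^{-1/3}\exp\bigl(rK+r\operatorname{Re}(\varphi(t^0)/z)\bigr),$$
with $K$ independent of $r$. Let $r\to\infty$. By analytic continuation, $g_\varphi=0$ on $\Sigma$ as soon as $\operatorname{Re}(\varphi(t^0)/z)$ is negative somewhere on $\Sigma$.

Now fix $z\in\Sigma$, and for $\varphi\ne0$ put $\vartheta=\lim\arg(\varphi(t^0)/z)$. If $\cos\vartheta\le0$, then $g_\varphi=0$ for small $t^0$. If $\cos\vartheta>0$, or if $\varphi=0$, the differential equation shows that $g_\varphi$ grows at most exponentially on a thin half-strip.

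So $g(\cdot,z)$ has moderate growth around every ray, and is meromorphic for each small $z\ne0$. Some pole order occurs for uncountably many $z$. The Laurent coefficients of lower degree then vanish identically. ∎

## 4. Local properties of twistor $\mathcal D$-modules in any dimension

Wild twistor $\mathcal D$-modules are understood in the sense of [Mo11a], which extends the definition of [Sa09] to all exponents.

**Theorem 4.0.1.** *Let $\mathcal T$ be a Hermitian object on $(X,D)$ which is good at $0$. Consider the following properties.*

1. *The limit satisfies (W), and $\gamma^*\mathcal T$ has the twistor property for one curve $\gamma$.*
2. *The limit satisfies (W), and is polarized by every $N_a$, $a\in\mathbb R^m_{>0}$.*
3. *$\mathcal T$ is polarized at every point of $X\setminus D$ near $0$.*
4. *Near $0$, $\mathcal T$ is the localization of a pure wild twistor $\mathcal D$-module of weight $0$ with strict support $X$, polarized by $(\mathrm{id},\mathrm{id})$.*

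*Then $(1)\Leftrightarrow(2)\Rightarrow(3)$. If $\mathcal T$ is analytic, the four properties are equivalent.*

For $n=1$ the condition (W) is empty, and $(1)\Rightarrow(4)$ contains [Sa09, Th. 5.0.1].

The equivalence of (1) and (2) follows from Lemmas 1.3.2 and 3.3.1, and $(4)\Rightarrow(3)$ is clear. We prove $(2)\Rightarrow(3)$ in §4.1 and the remaining implications in §4.2.

### 4.1. Purity on a cone

Assume (2). Polarization at a point can be checked after ramification, so we assume that $\mathcal T$ is unramifiedly good. By Corollary 2.2.1, it is enough to find a cone in $\mathcal P$ around a given direction $a$.

Choose global bases of the $\mathcal H_\iota$ adapted to the filtration $\mathrm M$, and let $\mathrm H$ be the diagonal matrix of the weights. Cover $\Delta_0$ by finitely many small discs $U$, with centers $z_U$, carrying admissible bases $e^U$ which induce the chosen bases. By Lemma 3.1.3, the transition matrices of the normalized bases $f^U$ are $1+O(|t_1|^\epsilon)$ on a cone $\Gamma$ around $a$. We take $\Gamma$ such that Proposition 3.2.1 also holds.

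Suppose that no cone around $a$ lies in $\mathcal P$. Then there is a sequence $t^0\to0$ in $\Gamma\setminus\mathcal P$. We may assume that the $\arg t^0_j$ converge for $j\le m$, and that $L/L_1\to a'\in\mathbb R^m_{>0}$.

Extend $f^U(t^0)$ holomorphically along $t(s)$ by
$$f_\iota^U(s)=e^U_\iota(t(s))\,\nu_\iota(t^0,z)^{-1}\,e^{s\langle a,\ell_{z_U}(u)\rangle}.$$
In this basis the matrix of $z\partial_s$ is $q+R$. The matrix $R$ is uniformly bounded, because the $B_j$ have positive order. Lemma 3.4.2 gives sectorial bases, with $\delta=O(|t^0_1|^\epsilon)$. At $s=0$, their transition matrices $G$ and Gram matrices $Y$ satisfy
$$G=1+O(|t^0_1|^\epsilon),\qquad Y=\bigoplus_\iota E_\varphi\,c_\iota\exp(N_L/z)+O(|t^0_1|^\epsilon).$$
By meromorphy and moderate growth, $G$ and $Y$ grow at most exponentially in $s$. So (3.4.4) applies to both.

At $s=0$, multiply the $\varphi$-part of each basis by $e^{z\overline{\varphi(t^0)}}$. This removes the factors $E_\varphi$. The $(\varphi,\psi)$-blocks of $G$ and $Y$ are multiplied by functions of modulus
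$$\exp\bigl(-|z|^2\operatorname{Re}((\varphi-\psi)(t^0)/z)\bigr).$$
By (3.4.4), this is at most $1$ wherever the block is nonzero. So the error terms remain $O(|t^0_1|^\epsilon)$.

Next multiply the bases by $L_1^{-\mathrm H/2}$. This costs only powers of $L_1$ in the error terms. Recall that $c(\mathrm M_k,\overline{\mathrm M_{k'}})=0$ for $k+k'<0$, and that (W) gives $N_j\mathrm M_k\subset\mathrm M_{k-2}$. Hence, uniformly in $z$,
$$G\to1,\qquad Y\to\mathrm{gr}\,c\cdot\exp(\mathrm{gr}\,N_{a'}/z).$$

Apply Lemma 3.5.1 with some $\rho>1$. For fixed $t^0$, the local bases and their duals are bounded near $z=0$, relative to a holomorphic basis of $\mathcal M_{|t^0}$. So the global basis and its dual are $O(|z|^{-1/3})$, and they extend across $z=0$.

We have obtained a basis of $\mathcal M_{|t^0}$ on $\Delta_0$ whose Gram matrix tends uniformly to $\mathrm{gr}\,c\cdot\exp(\mathrm{gr}\,N_{a'}/z)$. This limit is polarized by Lemma 1.3.1. By Lemma 1.2.1, $t^0\in\mathcal P$ for $t^0$ small, a contradiction. ∎

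### 4.2. Comparison with the canonical extension

A harmonic bundle on $X\setminus D$ is *unramifiedly good wild* if its Higgs bundle decomposes as $\bigoplus_{\varphi\in\Phi}(E_\varphi,\theta_\varphi)$, with $\Phi$ good and each $\theta_\varphi-d\varphi$ tame. Tameness means that the coefficients on $dt_j/t_j$ ($j\le m$) and $dt_j$ ($j>m$) have characteristic polynomials holomorphic on $X$, the $j$-th being constant on $\{t_j=0\}$ for $j\le m$. The bundle is *good wild* if this holds after ramification.

We use the following results of Mochizuki on good wild harmonic bundles.

- **(M1)** The associated module on $(X\setminus D)\times\Delta_0$ has a canonical meromorphic extension $\mathcal{QE}$. It is good, and compatible with ramification [Mo11a, Chap. 11].
- **(M2)** The nilpotent parts of its graded residues satisfy (W) ([Mo11a, §11.2] and [Mo07, Chap. 12]).
- **(M3)** With its pairing, $\mathcal{QE}$ is the localization of a polarized pure wild twistor $\mathcal D$-module of weight $0$ with strict support $X$ [Mo11a, Chap. 19].

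*End of the proof of Theorem 4.0.1.* Assume that $\mathcal T$ is analytic and satisfies (3). We show that the resulting harmonic bundle is good wild and that $\mathcal M=\mathcal{QE}$. Both assertions can be checked after ramification.

*The Higgs field.* The Higgs bundle is $\mathcal M/z\mathcal M$. Multiply the formal basis at $z_0=0$ by $t^{-\lfloor\ell_0(u)\rfloor}$. Then $\nabla-d\varphi$ is logarithmic on the formal $\varphi$-summand. By flatness, its residues have characteristic polynomials independent of $t$.

The joint eigenvalues $\omega$ of the Higgs field are defined over the fraction field of a finite normal extension $\mathcal O'$ of $\mathcal O_{X,0}$. The completion $\widehat{\mathcal O}'$ is a normal domain. For each $\omega$ there is a unique $\varphi$ such that the logarithmic coefficients of $\omega-d\varphi$ are integral over $\widehat{\mathcal O}'$. They therefore lie in $\widehat{\mathcal O}'\cap\operatorname{Frac}\mathcal O'=\mathcal O'$, and so are bounded.

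Hence eigenvalues attached to distinct $\varphi$ are distinct at each point of $X\setminus D$ near $0$. This gives the decomposition $\bigoplus E_\varphi$. The characteristic polynomials on $E_\varphi$ are holomorphic and equal to the formal ones. So the harmonic bundle is good wild.

*The extension.* Let $g$ be the matrix of the identification of $\mathcal M$ with $\mathcal{QE}$ away from $D$, in fixed bases near $z=0$. Consider a monomial curve $t_j=\xi_j\tau^{a_j}$, with $a\in\mathbb N^n_{>0}$ and $\xi\in(\mathbb C^*)^n$. On it $g$ is meromorphic, by Proposition 3.5.2.

On this curve, index both modules by a common set $I$, allowing empty blocks. By Lemma 3.1.3, $g$ has order $0$ in the pull-backs of admissible bases. These bases differ from the fixed ones by matrices of bounded pole order. So $g$ has a pole of order at most $K\sum a_j$ on the curve, with $K$ independent of $a$ and $\xi$.

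Each monomial $t^k$ of the Laurent series of $g$ therefore satisfies $\langle a,k\rangle\ge-K\sum a_j$ for all $a$. Thus $k_j\ge-K$ for all $j$, and $g$ is meromorphic. By flatness, the identification is holomorphic on a fixed disc $|z|<1+\epsilon$, so meromorphy propagates to all $z\in\Delta_0$. The same applies to $g^{-1}$. Hence $\mathcal M=\mathcal{QE}$.

Now (M3) gives (4), and (M2) gives (W). For any curve $\gamma$, the object $\gamma^*\mathcal T$ is good and satisfies (3), hence (4). By the definition of a polarized twistor $\mathcal D$-module, it has the twistor property. This gives (1). ∎

### 4.3. Arbitrary hypersurfaces

**Corollary 4.3.1.** *Let $D$ be any hypersurface in a complex manifold $X$, let $x\in D$, and let $\mathcal T$ be an analytic Hermitian object. Let $\pi:Y\to X$ be a proper modification, with $Y$ smooth and $\pi^{-1}D$ a normal crossing divisor, such that $\pi^*\mathcal T$ is good at each point of $\pi^{-1}(x)$. Then $\mathcal T$ is polarized on $X\setminus D$ near $x$ if and only if property 4.0.1(1) holds at each point of $\pi^{-1}(x)$.*

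*Proof.* Since $\pi$ is proper, any neighbourhood of $\pi^{-1}(x)$ contains the inverse image of a neighbourhood of $x$. Apply Theorem 4.0.1 on $Y$. ∎

Such a modification exists for the localization of any polarized wild twistor $\mathcal D$-module which is smooth away from $D$ [Mo11a, Chap. 19]. So goodness after a modification is itself a necessary condition for coming from such a module.

## 5. Failure of openness in dimension two

Let $n=m=2$ and $\xi=(1,-\sqrt2)$. Choose $b\in\mathbb R^2$ with $1,b_1,b_2$ linearly independent over $\mathbb Q$. On a basis $v_0,v_1,v_2$, put
$$Nv_0=v_1,\quad Nv_1=v_2,\quad Nv_2=0,\qquad c(v_i,\overline{v_j})=(-1)^jz^{i-j}\delta_{i+j,2}.$$
We define a good analytic Hermitian object $\mathcal T$ by
$$A=\sum_{j=1,2}(b_jz-\xi_jN)\frac{dt_j}{t_j},\qquad C=|t_1|^{2b_1}|t_2|^{2b_2}\,c\,\exp\bigl((L_1-\sqrt2L_2)N/z\bigr).$$

**Theorem 5.0.1.**

1. *$\mathcal T$ is not pure at any point with $|t_1|=|t_2|^{\sqrt2}\neq0$.*
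2. *$\gamma^*\mathcal T$ has the twistor property for every curve $\gamma$.*
3. *$\mathcal T$ is the localization of a Hermitian $\mathcal R$-triple $\mathfrak T$ which is holonomic, strictly S-decomposable, and strictly Deligne specializable along every function. For every nonzero germ $f$ with $f(0)=0$ and every $k\ge0$, the object $\mathrm{Pgr}^{\mathrm M}_k\Psi_f^{\mathrm{Del}}\mathfrak T(k/2)$ is a polarized twistor $\mathcal D$-module of weight $0$ near the origin.*

*Proof of (1) and (2).* At a point as in (1), $Cv_0$ is a multiple of $z^{-2}v_2$. So $v_0\in\ker T_C$.

For a curve with vanishing orders $a_1,a_2$, the nilpotent residue is $\kappa N$, with $\kappa=a_1-\sqrt2a_2\ne0$. The only primitive part is generated by $v_0$. Its pairing is a positive multiple of $c((\kappa N/z)^2v_0,\overline{v_0})=\kappa^2$. ∎

### 5.1. Topological nearby cycles

Let $\mathcal K$ be the perverse sheaf of $\mathcal M_{|z=1}$. Since $b_j\notin\mathbb Z$, it is both the $!$-extension and the $*$-extension of its restriction to $X\setminus D$. Let $N_f$ be the nilpotent endomorphism of $\psi_f^\beta\mathcal K$.

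**Lemma 5.1.1.** *Near the origin, $\psi_f^\beta\mathcal K=0$ unless $\beta-\langle p,b\rangle\in\mathbb Q$ for some $p\in\mathbb Q^2$. Such a $p$ is unique, and $N_f=\langle p,\xi\rangle N$. If $p_1p_2=0$, the stalk and costalk at the origin vanish.*

*Proof.* Away from the origin, $f$ is locally a power of a coordinate. Along a branch of $\{f=0\}$ not in $D$, only $p=0$ occurs. Along $\{t_j=0\}$, if $f$ has multiplicity $d>0$, only $1/d$ times the $j$-th basis vector occurs. The formula for $N_f$ is clear in both cases.

It remains to study the stalk at $0$. Indeed, if $p_1p_2\ne0$ the sheaf is supported there, and if the stalk vanishes the sheaf is an extension by zero. The costalk is treated by duality.

Let $U$ be the complement of $\{t_1t_2f=0\}$ in a Milnor ball. Consider the rank one local system $\mathcal L$ on $U$ over $(\mathbb C[N]/N^3)[[s]]$ with monodromy
$$\exp\bigl(-2\pi i(\langle a,b\rangle-d\beta+ds-\langle a,\xi\rangle N)\bigr)$$
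along a loop on which $(t_1,t_2,f)$ has winding numbers $(a_1,a_2,d)$. By the Wang sequence, the stalk is $H^\bullet(U,\mathcal L)$ up to a shift, with $N_f$ acting as $s$.

Blow up the origin, and continue to the minimal embedded resolution of $t_1t_2f$. Up to homotopy, $U$ is a union of circle bundles, one for each exceptional curve $E$, glued along tori [EN85]. The winding numbers of the fibre over $E$ are the orders $(v_E(t_1),v_E(t_2),v_E(f))$, which are all positive.

If removing an edge of the dual tree cuts off a part carrying no branch of the curve, then by minimality this part is a chain. It contributes a solid torus, over which the adjacent circle action extends. Absorb the maximal such chains into the adjacent pieces. Each remaining edge $EE'$ then has branches on both sides.

We claim that the triples of orders of $E$ and $E'$ are not proportional. Put $g=t_2f$, and for adjacent components of the total transform put
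$$\Delta(E,E')=v_E(t_1)v_{E'}(g)-v_{E'}(t_1)v_E(g).$$
A principal divisor has degree zero on an exceptional curve $E$, so $\sum_{E'}\Delta(E,E')=0$. Suppose that $\{t_1=0\}$ lies on the side of $E$, and sum these relations over the side of $E'$. We get
$$\Delta(E,E')=\sum_Bv_{E_B}(t_1)\,v_B(g)>0,$$
where $B$ runs over the branches on that side and $E_B$ is the exceptional curve meeting $B$. This proves the claim.

The monodromy of the fibre over $E$, minus $1$, is a unit unless $\langle a,b\rangle-d\beta\in\mathbb Z$. In that case $p=a/d$, so $p_1p_2\ne0$, and it is a unit times $s-\langle p,\xi\rangle N$. By the claim, this cannot happen at both ends of a remaining edge. So the gluing tori are acyclic, and $H^\bullet(U,\mathcal L)$ is the direct sum of the cohomologies of the pieces. Each of these is killed by the monodromy of its general fibre minus $1$. The lemma follows. ∎

### 5.2. Proof of Theorem 5.0.1(3)

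We use the following properties of mixed twistor $\mathcal D$-modules [Mo15, Chaps. 7 and 9–11].

- They form an abelian category, on which the underlying $\mathcal D$-module is an exact faithful functor.
- They are holonomic and strictly Deligne specializable. Nearby and vanishing cycles are exact functors on this category, and $N_f$, $\mathrm{can}$, $\mathrm{var}$ are morphisms.
- There are functors $[!D]$ and $[*D]$, exchanged by Hermitian adjunction. The resulting triples depend only on the localization along $D$. Admissible variations extend in both ways.

Filter $\mathcal T$ by $\mathrm M(N)$. Up to sign, the graded pieces are Tate twists of the unitary rank one object with pairing $|t_1|^{2b_1}|t_2|^{2b_2}$. The nilpotent residues lower the filtration by $2$, so it is its own relative monodromy filtration. Thus $\mathcal T$ is an admissible variation.

Put $\mathfrak T=\mathcal T[*D]$. It equals $\mathcal T[!D]$, since this holds for $\mathcal K$, so it is Hermitian. Let $\mathfrak T_0$ be the polarized pure module extending the rank one object.

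The simple constituents of $\mathcal K$ have full support. So along any nonzero function, $\mathrm{can}$ is onto and $\mathrm{var}$ is injective. This gives strict S-decomposability [Sa05, Prop. 3.3.11]. By regularity, only the terms $\psi_f^\beta$ without exponential twist occur in $\Psi_f^{\mathrm{Del}}\mathfrak T$. By Lemma 5.1.1 and faithfulness, $N_f=\kappa N$ on $\psi_f^\beta\mathfrak T$, with $\kappa=\langle p,\xi\rangle$.

*Case $p\ne0$.* Then $\kappa\ne0$, because $\sqrt2$ is irrational. By exactness of $\psi_f^\beta$, the only primitive part is $\mathrm{Pgr}_2$. After the Tate twist, it is $\psi_f^\beta\mathfrak T_0$ with its pairing multiplied by $\kappa^2>0$. Moreover $N_f=0$ on $\psi_f^\beta\mathfrak T_0$. Since $\mathfrak T_0$ is a polarized twistor $\mathcal D$-module, this object is polarized of weight $0$.

*Case $p=0$.* Then $N_f=0$. The support of $\psi_f^\beta\mathfrak T$ meets $D$ only at the origin, where the stalk and costalk vanish. So this object equals its own $[!D]$ and $[*D]$.

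Its localization along $D$ is $\psi_f^\beta(\mathcal O)\otimes\mathcal T$, where $\mathcal O$ is the trivial polarized module. This is a direct sum of terms $\gamma_+(\mathcal U_\gamma\otimes\gamma^*\mathcal T)$. Here $\gamma$ runs over the normalized branches of $\{f=0\}$ not in $D$, and $\mathcal U_\gamma$ is a regular polarized object of rank at most one.

By (2) and Theorem 4.0.1 in dimension one, each $\mathcal U_\gamma\otimes\gamma^*\mathcal T$ extends near $0$ to a polarized twistor $\mathcal D$-module of weight $0$ with strict support the disc. Its direct image by the finite map $\gamma$ is again polarized of weight $0$ [Sa05, Th. 6.1.1]. The sum of these direct images has the same localization and the same perverse sheaf as $\psi_f^\beta\mathfrak T$. Both objects equal their own $[*D]$, so they coincide. ∎

In this example $N_a=0$ on the irrational ray $a_1=\sqrt2a_2$, and (W) fails only there. Curves and nearby cycles detect only rational rays, which is why (W) has to appear in Theorem 4.0.1.
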